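\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\lt}{\triangleleft}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bx}{{\bf x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short Proofs in the Cohomology of\\ Categorical Self-Distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carter, Crans, Elhamdadi, and Saito introduced a low-dimensional
cohomology theory for self-distributive maps on cocommutative
coalgebras, and showed that it detects quandle and Lie algebra
cocycles. We give short proofs of these results from one formula
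that is valid in all degrees.

The composite of two differentials is found by freezing the last
variable, which reduces it to a calculation with three terms. Each of
the two comparisons follows from a direct evaluation of the formula.
Neither diagrams nor cubical identities are needed.
\end{abstract}

\section{Introduction}

A shelf is a set with an operation that obeys
$(a\lt b)\lt c=(a\lt c)\lt(b\lt c)$. Racks and quandles are the best
known examples, and their cocycles give invariants of knots and knotted
surfaces~\cite{CJKLS}. Because $c$ is used twice, a linear version of
the law requires a comultiplication. Carter, Crans, Elhamdadi, and
Saito~\cite{CCES} studied self-distributive maps on coalgebras, with
examples coming from both quandles and Lie algebras. They defined
differentials $D_1,D_2,D_3$ and showed, by a graphical computation that
fills two appendices, that these compose to zero when the
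comultiplication is cocommutative and undeformed. Their main theorems
turn quandle and Lie algebra cocycles of degrees $2$ and $3$ into
cocycles of the new theory. Non-triviality is preserved in both degrees
for quandles, and in degree $2$ for Lie algebras. Each degree is treated
by a separate calculation.

The closest later work is that of Alexandre, Bordemann, Rivi\`ere, and
Wagemann~\cite{ABRW}. For cocommutative rack bialgebras, they defined a
differential $d$ on coderivations in every degree. It is a linear
analogue of the rack differential of Andruskiewitsch and
Gra\~na~\cite{AG}. They obtained $d^2=0$ by expanding the composite and
proving cubical identities, together with two further families of
relations. Kr\"ahmer and Wagemann~\cite{KW} embedded the Leibniz complex
in this one. A different unification of rack and Leibniz homology,
through braidings, is due to Lebed~\cite{Leb}.

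In this paper we use the formula of \cite{ABRW} on all linear maps, and
we never expand $d^2$. We let $d$ depend on a shelf homomorphism $\rho$.
Freezing the last variable then lowers the degree and changes only
$\rho$, so that everything is decided in degree one. The model for this
argument is the classical induction by Cartan's formula in Lie and
Leibniz cohomology~\cite{LP}. For racks with ordinary coefficients, a
formula of the same kind was used in \cite{EG} to show that a rack acts
trivially on its cohomology. What we add is the varying $\rho$, which
makes the induction work here, and the resulting exact formula for
$d^2$. We pass from coalgebras to sets by the standard device of
generalized points.

The paper is arranged as follows. Section~\ref{coalsec} fixes notation
and describes the two examples. Section~\ref{diffsec} proves the
identities among the differentials, which give
\cite[Theorem~6.8]{CCES}. Section~\ref{relsec} proves the comparison
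theorems of \cite[Section~7]{CCES}. It needs only the formulas for the
differentials. A few statements in \cite{CCES} admit more than one
reading. Remarks~\ref{complexrmk}, \ref{qrmk}, and \ref{liermk} say
which reading is proved and show that the other is false. Theorem
numbers refer to the arXiv version of \cite{CCES}.

\section{Shelves in Cocommutative Coalgebras}\label{coalsec}

\subsection{Review and Notation}

Fix a field $k$. An {\it algebra} is a vector space with a bilinear
operation $\lt$, subject to no axiom. We write $R_z(a)=a\lt z$ and
$$\mu(x_1,\ldots,x_n)=\la x_1,\ldots,x_n\ra
 =(\cdots(x_1\lt x_2)\lt\cdots)\lt x_n,\qquad \la x\ra=x.$$

Throughout, $(X,\Delta,\epsilon)$ is a cocommutative coalgebra with a
linear map $q(a\otimes b)=a\lt b$ from $X\otimes X$ to $X$. Give
$X\otimes X$ the componentwise operation, and put
$P(a,b,u\otimes v)=(a\lt u)\lt(b\lt v)$. As in \cite{CCES}, we assume
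that $q$ is {\it compatible with comultiplication} and
{\it self-distributive}:
\begin{equation}\label{axioms}
\Delta(a\lt b)=\Delta a\lt\Delta b,\qquad
(a\lt b)\lt c=P(a,b,\Delta c).
\end{equation}
We do not assume that $q$ preserves the counit.

In a formula for a linear map, a variable that occurs several times in
one term stands for the components of its iterated coproduct. By
coassociativity and cocommutativity, their order does not matter. For
example, $P(a,b,\Delta c)$ is written $(a\lt c)\lt(b\lt c)$.

\subsection{Points}

To prove an identity in $m$ variables, let $C$ be the cocommutative
coalgebra $X^{\otimes m}$, and put $\overline V=\Hom(C,V)$ for each
vector space $V$. For $u\in\overline U$ and $v\in\overline V$, let
$u*v=(u\otimes v)\Delta_C\in\overline{U\otimes V}$. This product is
associative, and transposing the two factors takes $u*v$ to $v*u$. A
linear map $f$ on a tensor product extends by
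$f(u_1,\ldots,u_n)=f\circ(u_1*\cdots*u_n)$, and identities between
linear maps persist. In particular, $\overline X$ and
$\overline{X\otimes X}$ are algebras, (\ref{axioms}) holds in
$\overline X$, and
$$(a*a')\lt(b*b')=(a\lt b)*(a'\lt b').$$
Call $x\in\overline X$ a {\it point} if $\Delta x=x*x$.

\begin{lemma}\label{points}
The set $S$ of points is closed under $\lt$, and $R_z$ is an algebra
endomorphism of $\overline X$ for each $z\in S$. A formula is evaluated
at points by literal substitution, with $\otimes$ read as $*$. A linear
map on $X^{\otimes m}$ is determined by its values at points.
\end{lemma}
{\it Proof.\/} For $y,z\in S$, the axioms (\ref{axioms}) give
$\Delta(y\lt z)=(y\lt z)*(y\lt z)$ and
$(a\lt b)\lt z=(a\lt z)\lt(b\lt z)$. Substitution is literal because the
iterated coproduct of a point $x$ is $x*\cdots*x$. Finally, the
projections $p_i=\epsilon^{\otimes(i-1)}\otimes1\otimes
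\epsilon^{\otimes(m-i)}$ are points and $p_1*\cdots*p_m=1_C$, so
$f(p_1,\ldots,p_m)=f$. $\Box$

\subsection{Examples From Quandles and Lie Algebras}\label{exsec}

Both examples are taken from \cite[Section~3]{CCES}.

For a shelf $Q$, let $W=ke\oplus kQ$, with $e$ and the elements of $Q$
group-like. Extend the operation of $Q$ by
$$e\lt x=e\quad(x\in Q),\qquad w\lt e=0\quad(w\in W).$$
A product of basis elements is a basis element or zero, which gives
compatibility. On basis elements $a,b,c$, both sides of the
self-distributive law vanish if $b$ or $c$ is $e$. Otherwise both are
$e$ when $a=e$, and they agree in $Q$ when $a\in Q$.

For a Lie algebra $\g$, let $N=N(\g)=k\oplus\g$, with $1$ group-like,
the elements of $\g$ primitive, and
$$(a+x)\lt(b+y)=ab+bx+[x,y].$$
The elements $1+x$ span $N$. The iterated coproduct of $1+x$ is the part
of $(1+x)\otimes\cdots\otimes(1+x)$ of degree at most one in $x$. Hence
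we have the following rule.
\begin{quote}
(R)\quad To evaluate a formula at $1+x_0,\ldots,1+x_n$, substitute
literally and discard the terms in which some $x_i$ occurs more than
once.
\end{quote}
Since $(1+x)\lt(1+y)=1+x+[x,y]$, this rule gives compatibility at once,
and it turns self-distributivity into the Jacobi identity.

\section{The Shelf Differentials}\label{diffsec}

\subsection{Chain Groups and Differentials}

For a function $f$ of $n\ge1$ variables, set
\begin{equation}\label{d}
\begin{split}
d_\rho f(x_0,\ldots,x_n)=\sum_{i=1}^n(-1)^{n-i}\Big[\,
 &f(x_0,\ldots,x_{i-1},x_{i+1},\ldots,x_n)\lt\rho\la x_i,\ldots,x_n\ra\\
 &-f(x_0\lt x_i,\ldots,x_{i-1}\lt x_i,x_{i+1},\ldots,x_n)\Big]\\
 -(-1)^n\,&\rho\la x_0,x_2,\ldots,x_n\ra\lt f(x_1,\ldots,x_n).
\end{split}
\end{equation}
With $\rho$ the identity, this defines an operator $d$ on the groups
$C^{n,1}=\Hom(X^{\otimes n},X)$. With $\rho=\Delta$, it defines
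$d_\Delta$ on the groups $\Hom(X^{\otimes n},X\otimes X)$. In low
degrees,
\begin{align*}
df(x,y)&=f(x)\lt y-f(x\lt y)+x\lt f(y),\\
df(x,y,z)&=f(x,y)\lt z+f(x\lt y,z)-f(x\lt z,y\lt z)\\
 &\quad-f(x,z)\lt(y\lt z)-(x\lt z)\lt f(y,z),\\
df(x,y,z,w)&=f(x,y,z)\lt w+f(x\lt z,y\lt z,w)\\
 &\quad+f(x,z,w)\lt\la y,z,w\ra+\la x,z,w\ra\lt f(y,z,w)\\
 &\quad-f(x\lt y,z,w)-f(x,y,w)\lt(z\lt w)-f(x\lt w,y\lt w,z\lt w).
\end{align*}
For $f:X^{\otimes n}\to X$ and $\xi:X^{\otimes n}\to X\otimes X$, and
with $\bx=(x_1,\ldots,x_n)$, we also set
\begin{align*}
\delta f(\bx)&=\Delta f(\bx)-f(\bx)\otimes\la\bx\ra-\la\bx\ra\otimes f(\bx),\\
\delta\xi(\bx)&=(\Delta\otimes1)\xi(\bx)+\xi(\bx)\otimes\la\bx\ra
 -(1\otimes\Delta)\xi(\bx)-\la\bx\ra\otimes\xi(\bx),\\
K\xi(x,y,z_1,\ldots,z_n)&=P\big(\la x,z_2,\ldots,z_n\ra,\,
 \la y,z_2,\ldots,z_n\ra,\,\xi(z_1,\ldots,z_n)\big).
\end{align*}
Thus $\delta$ is a coHochschild differential, and $\delta f=0$ says that
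$f$ is a {\it coderivation} along $\mu$. In this notation the
differentials $D_n=(d^{n,1},d^{n,2},\ldots)$ of \cite[Section~6]{CCES}
are, term by term,\footnote{In $d^{3,1}$ we have written
$\la x,z,w\ra$ for $(x\lt w)\lt(z\lt w)$. The $\xi_2$ term in the
displayed definition of $d^{3,1}$ lacks one transposition. We use the
form that this term has in the proof of \cite[Theorem~7.4]{CCES}.}
\begin{equation}\label{D}
\begin{split}
D_1f&=(df,\ \delta f),\\
D_2(\eta_1,\eta_2)&=(d\eta_1-K\eta_2,\ \delta\eta_1-d_\Delta\eta_2,\ \delta\eta_2),\\
D_3(\xi_1,\xi_2,0)&=(d\xi_1-K\xi_2,\ \delta\xi_1-d_\Delta\xi_2,\ \delta\xi_2,\ 0).
\end{split}
\end{equation}

\subsection{Freezing the Last Variable}

Formula (\ref{d}) also makes sense, read literally, for a shelf $S$, an
algebra $A$, a map $\rho:S\to A$ preserving $\lt$, and any function
$f:S^n\to A$. It is built from $\lt$, $\rho$, and $f$ alone. So if
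$h:A\to A'$ is an algebra homomorphism and $g:S\to S$ is a shelf
homomorphism, applied to every argument, then
\begin{equation}\label{nat}
h\circ d_\rho f=d_{h\rho}(h\circ f),\qquad
(d_\rho f)\circ g=d_{\rho g}(f\circ g).
\end{equation}

\begin{lemma}\label{key}
Let $S$ be a subset of an algebra $A$, closed under $\lt$, such that
$R_z$ is an algebra endomorphism of $A$ for each $z\in S$. For every
shelf homomorphism $\rho:S\to S$ and every function $f:S^n\to A$,
$$d_\rho d_\rho f(x,y,z_1,\ldots,z_n)
 =(a\lt b)\lt u-(a\lt u)\lt(b\lt c)-(a\lt c)\lt(b\lt u),$$
where $a=\rho\la x,z_2,\ldots,z_n\ra$, $b=\rho\la y,z_2,\ldots,z_n\ra$,
$c=\rho\la z_1,\ldots,z_n\ra$, and $u=f(z_1,\ldots,z_n)$.
\end{lemma}
{\it Proof.\/} Fix $z=z_n$, and write $F_z$ for a function $F$ with its
last argument set equal to $z$. Put
$$\sigma=\rho R_z=R_{\rho z}\,\rho,\qquad
 TF=R_{\rho z}\circ F-F\circ R_z.$$
By (\ref{nat}), we have $Td_\rho=d_\sigma T$. If $F$ has at least two
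variables, then separating the summand with the largest $i$ in (\ref{d})
gives
\begin{equation}\label{rec}
(d_\rho F)_z=TF-d_\sigma(F_z).
\end{equation}
Taking $F=d_\rho f$, we obtain
$$(d_\rho d_\rho f)_z=d_\sigma\big(Tf-(d_\rho f)_z\big).$$
If $n\ge2$, the right side is $d_\sigma d_\sigma(f_z)$ by (\ref{rec}).
The data $a,b,c,u$ are the same for $(\sigma,f_z)$ as for $(\rho,f)$, so
induction applies. If $n=1$, then $(d_\rho f)_z=Tf+g$ with
$g(x)=\rho x\lt u$, and
$$-d_\sigma g(x,y)=g(x\lt y)-g(x)\lt\sigma y-\sigma x\lt g(y).$$
These are the three terms in the statement. $\Box$

\begin{theorem}\label{complex}
For every $n\ge1$ and every linear map $f:X^{\otimes n}\to X$,
$$ddf=K\delta f,\qquad \delta df=d_\Delta\delta f,\qquad\delta\delta f=0.$$
In particular, $D_2D_1=0$, and $D_3D_2(\eta,0)=0$ for all
$\eta\in C^{2,1}$.
\end{theorem}
{\it Proof.\/} By Lemma~\ref{points} we may evaluate at points.

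Apply Lemma~\ref{key} with $A=\overline X$ and $\rho$ the identity. By
(\ref{axioms}), its right side is $P(a,b,\Delta u-u*c-c*u)$, which is
the value of $K\delta f$.

Next, $\Delta df=d_\Delta(\Delta f)$ by (\ref{nat}). Since right
translations are homomorphisms, every term of $d\mu$ in (\ref{d}) is, up
to its sign, $\la x_0,\ldots,x_n\ra$. As $\Delta x=x*x$ at points, it
follows term by term that $d_\Delta(f*\mu)=df*\mu$ and
$d_\Delta(\mu*f)=\mu*df$. Subtracting gives the second identity.

For the third, put $u=f(\bx)$ and $c=\la\bx\ra$. The positive and the
negative halves of $\delta\delta f(\bx)$ both equal
$(\Delta\otimes1)\Delta u-u*c*c-c*u*c-c*c*u$.

The last assertion is the case $n=1,2$, by (\ref{D}). $\Box$

\subsection{Cohomology Groups}

If $\delta f=0$, then Theorem~\ref{complex} gives $\delta df=0$ and
$ddf=0$. We thus recover the theorem of \cite{ABRW}, with no unit and no
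condition on $\epsilon q$.

\begin{corollary}\label{coder}
The coderivations $X^{\otimes n}\to X$, $n\ge1$, form a complex under
$d$.
\end{corollary}

\begin{remark}\label{complexrmk}{\rm
The complex of \cite[Theorem~6.8]{CCES} is displayed as
$\ker\delta\to C^{2,1}\to C^{3,1}\to C^{4,1}$, although its maps are
defined with a second component $\delta$. This component must be passed
to the next differential, as in Theorem~\ref{complex}, or be required to
vanish, as in Corollary~\ref{coder}. It cannot be dropped. For $X=k$
with $1\lt1=1$, one has $ddq(1,1,1,1)=-1$.
}\end{remark}

The quandle theorems of \cite{CCES} exhibit a non-zero class by checking
that $df=0$ and $f\notin\im d$. We define the groups accordingly.

\begin{definition}{\rm
Let $H^{n,1}_{\rm sh}(X;X)=\ker d/(\ker d\cap\im d)$, taken in
$C^{n,1}$, and let $H^2_{\rm sh}(X;X)=\ker D_2/\im D_1$.
}\end{definition}

For $n=2$, only the coboundaries of coderivations are factored out in
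\cite{CCES}. A class that is non-zero in our sense is therefore non-zero
in that sense as well.

\section{Comparison With Quandle and Lie Algebra Theories}\label{relsec}

\subsection{Quandle Cocycles}

Let $Q$ be a quandle, and let $W$ be as in Section~\ref{exsec}. The rack
coboundary of $\phi:Q^n\to k$ is, up to an overall sign,
\begin{align*}
\partial\phi(x_0,\ldots,x_n)=\sum_{i=1}^n(-1)^{n-i}\big[\,
 &\phi(x_0,\ldots,x_{i-1},x_{i+1},\ldots,x_n)\\
 &-\phi(x_0\lt x_i,\ldots,x_{i-1}\lt x_i,x_{i+1},\ldots,x_n)\big].
\end{align*}
Quandle cochains are those that vanish when two adjacent arguments are
equal, and their cohomology is $H^n_{\rm Q}(Q;k)$. Following
\cite{CCES}, define $\hat\phi:W^{\otimes n}\to W$ by
$$\hat\phi(x_1,\ldots,x_n)=\phi(x_1,\ldots,x_n)\,e,\qquad
 \hat\phi(e,x_2,\ldots,x_n)=e\qquad(x_i\in Q),$$
and let $\hat\phi$ vanish when $e$ occurs in any slot but the first.

\begin{theorem}\label{quandle}
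Let $\phi$ be a quandle $n$-cocycle, where $n=2$ or $3$. Then
$d\hat\phi=0$. If $\phi$ is not a quandle coboundary, then
$\hat\phi\notin\im d$. Hence $H^n_{\rm Q}(Q;k)\ne0$ implies
$H^{n,1}_{\rm sh}(W;W)\ne0$.
\end{theorem}
{\it Proof.\/} Evaluate (\ref{d}) on basis elements. Right
multiplication by $e$ is zero, so the last term always vanishes. If
$x_j=e$ for some $j\ge1$, then the terms with $i=j$ vanish for the same
reason. Those with $i\ne j$ then vanish because a multiple of $e$ lies
in a slot other than the first. If instead $x_1,\ldots,x_n\in Q$, then
the right multiplications fix $e$. In this case each bracket is $e-e$
when $x_0=e$, and the sum is $\partial\phi(x_0,\ldots,x_n)\,e$ when
$x_0\in Q$. Thus $d\hat\phi=0$.

Let $\lambda:W\to k$ be the coefficient of $e$, and let $rf$ be the
restriction of $\lambda f$ to tuples from $Q$. For $x\in Q$ and $w\in W$
we have $\lambda(w\lt x)=\lambda(w)$ and $\lambda(x\lt w)=0$. Therefore
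$rd=\partial r$. Since $r\hat\phi=\phi$, an equation $\hat\phi=df$ gives
$\phi=\partial g$ with $g=rf$.

If $n=2$, then $g$ is a quandle cochain. If $n=3$, then
$0=\phi(x,x,z)=g(x,x)-g(x\lt z,x\lt z)$. So $h(x,y)=g(x,x)$ has
$\partial h=0$, and $\phi$ is the coboundary of the quandle cochain
$g-h$. $\Box$

\begin{remark}\label{qrmk}{\rm
The first two paragraphs of the proof apply to rack cocycles of any
degree on any shelf. The theorem asserts only the vanishing of the first
component $d^{n,1}=d$, as do \cite[Theorems~7.1 and~7.4]{CCES}. One
cannot also require $\delta=0$, because $W$ has no non-zero
coderivations. Indeed, the value $u$ of a coderivation on basis elements
satisfies $\Delta u=u\otimes c+c\otimes u$, where $c$ is a basis element
or zero. Comparing the coefficients of $b\otimes b$ for each basis
element $b$ gives $u=0$.
}\end{remark}

\subsection{Lie Algebra Cocycles}

For a multilinear map $\psi:\g^n\to\g$, write $\psi_i$ for its value on
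$x_0,\ldots,x_n$ with $x_i$ omitted. For $j<i$, let $\psi_{ji}$ be
obtained from $\psi_i$ by replacing $x_j$ with $[x_j,x_i]$. The Leibniz
coboundary is, up to an overall sign,
$$\partial\psi(x_0,\ldots,x_n)=\sum_{i=1}^n(-1)^{n-i}
 \Big([\psi_i,x_i]-\sum_{j<i}\psi_{ji}\Big)-(-1)^n[x_0,\psi_0].$$
On alternating maps it is $(-1)^{n+1}$ times the Chevalley--Eilenberg
coboundary with adjoint coefficients. Define
$\hat\psi:N^{\otimes n}\to N$ by
$\hat\psi(a_1+x_1,\ldots,a_n+x_n)=\psi(x_1,\ldots,x_n)$. Formula
(\ref{liechain}) below is the embedding theorem of \cite{KW}. Rule (R)
proves it on all of $N^{\otimes(n+1)}$ in one step.

\begin{theorem}\label{lie}
For every multilinear map $\psi:\g^n\to\g$,
\begin{equation}\label{liechain}
d\hat\psi=\widehat{\partial\psi},\qquad\delta\hat\psi=0.
\end{equation}
So Lie algebra $2$- and $3$-cocycles satisfy $D_2(\hat\psi,0)=0$ and
$D_3(\hat\psi,0,0)=0$, respectively. If a $2$-cocycle $\psi$ is not a
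coboundary, then $\hat\psi\notin\im d$. Hence $H^2_{\rm Lie}(\g;\g)$
injects into $H^2_{\rm sh}(N;N)$ and into $H^{2,1}_{\rm sh}(N;N)$.
\end{theorem}
{\it Proof.\/} Evaluate (\ref{d}) at $1+x_0,\ldots,1+x_n$ by rule (R).
Since $\psi_i$ already contains every variable except $x_i$, the three
kinds of terms become
$$\psi_i+[\psi_i,x_i],\qquad \psi_i+\sum_{j<i}\psi_{ji},\qquad
 [x_0,\psi_0].$$
The two copies of $\psi_i$ cancel, which leaves $\partial\psi$. By the
same rule, $\delta\hat\psi=\Delta\psi-\psi\otimes1-1\otimes\psi=0$.

Suppose that $\psi$ is a $2$-cocycle with $\hat\psi=df$. Write
$f|_\g=\alpha+g$, where $\alpha:\g\to k$ and $g:\g\to\g$. For
$x,y\in\g$,
$$\psi(x,y)=\partial g(x,y)+\alpha(y)\,x-\alpha([x,y]).$$
Setting $y=x$ gives $\alpha(x)x=0$. Hence $\alpha=0$ and
$\psi=\partial g$. $\Box$

\begin{corollary}
Let $\g'=\g\oplus k\gamma$ be the direct sum of $\g$ and a
one-dimensional Lie algebra. Then $H^2_{\rm Lie}(\g;k)$, with trivial
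coefficients, injects into $H^2_{\rm sh}(N(\g');N(\g'))$.
\end{corollary}
{\it Proof.\/} Pulling a scalar cochain back to $\g'$ and multiplying it
by $\gamma$ is a cochain map into the adjoint complex of $\g'$.
Restricting to $\g$ and taking the coefficient of $\gamma$ is a cochain
map that is left inverse to it. Now apply Theorem~\ref{lie}. $\Box$

\medskip

The Witt algebra over ${\mathbb F}_p$, $p>3$, has
$H^2_{\rm Lie}(\g;{\mathbb F}_p)\ne0$ by \cite{Block}. This gives the
example in \cite[Corollary~7.10]{CCES}.

\begin{remark}\label{liermk}{\rm
The introduction of \cite{CCES} can be read as saying that non-trivial
Lie algebra $3$-cocycles stay non-trivial. None of the theorems there
states this, and it is false. In characteristic zero, take
$\g=\mathfrak{sl}_2\oplus k\gamma$ with Killing form $\kappa$, and put
$\beta(x,y)=\kappa(x,y)\gamma$. Then
$\zeta(x,y,z)=\partial\beta(x,y,z)=\kappa([x,y],z)\gamma$ is a Lie
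algebra cocycle. It is non-trivial, because its $\gamma$ coefficient
restricts to the generator of $H^3_{\rm Lie}(\mathfrak{sl}_2;k)$. Yet
$(\hat\zeta,0,0)=D_2(\hat\beta,0)$ by (\ref{liechain}).
}\end{remark}

\section{Remaining Questions}

Lemma~\ref{points} depends on cocommutativity, and
Theorem~\ref{complex} evaluates $D_3D_2$ only when the comultiplication
is undeformed. Can the recursion (\ref{rec}) be adapted to the full
system of differentials, about which \cite{CCES} also asks? In which
degrees does (\ref{liechain}) give an injection on Leibniz cohomology?

\end{document}
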